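# Two dimensional electron transport in ordered arrays of magnetic flux vortices: exact Hall quantum numbers and spikes

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Hall conductivity of a two dimensional electron gas in a periodic array of magnetic flux vortices, in the continuum and without numerical input. In the first part we prove that energy bands never cross in a non-negative field with one flux quantum per cell. Every band of an Abrikosov lattice therefore carries exactly $e^2/h$, whatever the size and shape of the vortices. In the second part we let the vortex radius go to zero. Bands $n$ and $n+1$ then touch at exactly $2n$ conical points, counted with explicit weights, and all the topological charge collects at these points. The Hall conductivity tends to zero away from their energies, and each twofold point leaves a positive spike whose shape we calculate. An arbitrarily weak reversed background field changes the quantum numbers of sufficiently thin vortices from $+1$ to $-1$.

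## I. Introduction

A two dimensional electron gas (2DEG) under a type II superconducting film sees a field that is bunched into vortices, each carrying half the flux quantum $h/e$. Experiments on GaAs [1] and graphene [2] show that the bunching reduces the Hall effect.

For an ordered array this leads to a paradox, pointed out by Nielsen and Hedegård [3]. A filled band contributes an integer to the Hall conductivity [4], yet infinitely thin half-quantum vortices respect time reversal and can have no Hall effect. They named two ways out. The topological charge may climb through the spectrum by band crossings, or it may polarize inside each band. Their numerical spectra showed characteristic spikes and favoured polarization, but they also found exchange of charge between bands to be common.

Later work has not settled the matter. Schirmer et al. [2] extrapolated lattice calculations for graphene to the continuum. They found the average charge per low-lying band unchanged, and displaced towards the top of the band. Chen and Fal'ko [5], on the other hand, reported band touchings at finite vortex size. Rappoport, Berciu and Jankó [6] found unconventional Hall numbers when the Zeeman coupling is very large, and Franchini and Goldhaber [7] studied the square lattice of thin vortices. On the rigorous side, Dubrovin and Novikov [8] determined the zero energy band of the Pauli operator in a periodic field. Lyskova [9] showed that, for general integer flux, weak periodic perturbations produce bands with arbitrary quantum numbers.

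Here we resolve the paradox for all bands at once. Exchange of charge never occurs. The polarization becomes complete in the thin limit, and we find how much charge collects at each degeneracy.

Section II treats vortices of finite radius. Section III A sets up the Aharonov-Bohm limit, Sec. III B classifies and counts its degeneracies, and Sec. III C derives the Hall conductivity of thin vortices.

## II. Vortices of Finite Radius

### A. Electrons in a periodic magnetic field

We put $\hbar=2m_e=1$ and absorb the charge in the field, so that the flux quantum is $2\pi$. Let $B$ be periodic on a lattice $\Lambda$ of cell area $S$, with mean value $b=2\pi p/S$, where $p$ is a positive integer. We assume that $B\ge0$, that $B>0$ on some open set, and that $B$ is locally in $L^{2+\epsilon}$. This allows the logarithmic core of a London vortex.

With $\varphi$ a periodic solution of $\nabla^2\varphi=B-b$, the vector potential

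$$\mathbf A=\tfrac b2(-y,x)+(-\partial_y\varphi,\partial_x\varphi)\tag{1}$$

is locally bounded and divergence free. The Bloch Hamiltonian is

$$H(\mathbf k)=\boldsymbol\Pi^2,\qquad \boldsymbol\Pi=-i\nabla+\mathbf k-\mathbf A .$$

It acts on functions obeying

$$u(\mathbf r+\mathbf R)=(-1)^{pn_1n_2}e^{ib\,\mathbf R\times\mathbf r/2}\,u(\mathbf r),\qquad \mathbf R=n_1\mathbf R_1+n_2\mathbf R_2\in\Lambda .\tag{2}$$

Its eigenvalues are $E_1(\mathbf k)\le E_2(\mathbf k)\le\dots$. Where $E_n<E_{n+1}$, let $P_n$ project on the lowest $n$ states. Their total Berry curvature is

$$F_n=-i\,{\rm Tr}\,P_n[\partial_{k_x}P_n,\partial_{k_y}P_n].$$

In units of $e^2/h$, the Kubo formula [3,4] at Fermi energy $E$ reads

$$\sigma(E)=\frac1{2\pi}\sum_n\int_{E_n<E\le E_{n+1}}F_n\,d^2k .\tag{3}$$

The topological charge, or Chern number, of a nondegenerate band $n$ is the integral of $(F_n-F_{n-1})/2\pi$ over the Brillouin zone.

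To fix the sign, take a homogeneous field with $p=1$. Then $H(\mathbf k)$ is obtained from $H(0)$ by the displacement $\exp[i(k_x\Pi_y-k_y\Pi_x)/b]$, which gives each level the curvature $1/b$. The zone has area $2\pi b$, so each Landau level has charge $+1$.

### B. Absence of energy band crossing

We start from the known supersymmetry of the Pauli operator [8,10]. The operator $a=\Pi_x+i\Pi_y$ satisfies

$$a^\dagger a=H-B,\qquad aa^\dagger=H+B,\qquad a=e^{-\varphi}a_b\,e^{\varphi},\tag{4}$$

where $a_b$ belongs to the homogeneous field. At each $\mathbf k$, $a_b$ has $p$ zero modes and $a_b^\dagger$ has none, so the same is true of $a$ and $a^\dagger$. The nonzero eigenvalues of $a^\dagger a$ and $aa^\dagger$ coincide. Writing $E_n^{(g)}$ for the eigenvalues of $H+gB$, we have

$$E^{(-1)}_{n+p}(\mathbf k)=E^{(+1)}_n(\mathbf k).\tag{5}$$

Because $B\ge0$, each $E_n^{(g)}$ increases with $g$. The increase is strict. Suppose that $E_n^{(g)}=E_n^{(g')}=E$ with $g<g'$. Choose a normalized $u$ in the span of the lowest $n$ states of $H+g'B$, orthogonal to the lowest $n-1$ states of $H+gB$. Then

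$$E\le\langle u,(H+gB)u\rangle\le\langle u,(H+g'B)u\rangle\le E .$$

It follows that $Bu=0$ and $Hu=Eu$. Thus $u$ obeys $|\nabla^2u|\le C(|u|+|\nabla u|)$ locally and vanishes on an open set. By unique continuation [11] it vanishes everywhere, a contradiction.

For $-1\le g\le1$ we therefore have

$$E^{(g)}_{n+p}\ \ge\ E^{(-1)}_{n+p}=E^{(+1)}_n\ \ge\ E^{(g)}_n ,$$

with at least one inequality strict. The two steps gain at least $(1+g)B_{\min}$ and $(1-g)B_{\min}$ respectively.

For $p=1$ all levels are thus nondegenerate. They remain so along the path $(1-t)B+tb$, $0\le t\le1$, which ends at the homogeneous field. The Chern numbers cannot change on the way, and we have proved:

**Result 1.** *For every $n$, every $\mathbf k$ and $|g|\le1$,*

$$E^{(g)}_{n+p}(\mathbf k)>E^{(g)}_n(\mathbf k),\qquad E^{(g)}_{n+p}(\mathbf k)-E^{(g)}_n(\mathbf k)\ge2B_{\min}.\tag{6}$$

*With one flux quantum per cell no two bands touch, and every band has Chern number $+1$.*

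The homogeneous field shows that neither the shift $p$ nor the constant 2 can be improved. Bands may still overlap in energy at different $\mathbf k$. Whenever the Fermi level does lie in a gap, and $p=1$, $\sigma$ equals the filling fraction.

The case $p=1$ includes every Bravais lattice of vortices with flux $h/2e$ or $h/e$. It allows a Zeeman coupling up to the Pauli value, though not the giant coupling of Ref. [6]. It also includes Dirac electrons, whose positive levels are $(E_n^{(+1)})^{1/2}$, and so accounts for the observation in Ref. [2].

The crossing of bands 3 and 4 reported in Ref. [3] cannot occur in the continuum. It was found at a vortex size of 0.035 lattice constants on a mesh of spacing 0.1, and we attribute it to the mesh. The touchings reported in Ref. [5] are likewise excluded for the positive field stated there.

From now on $p=1$ and $g=0$.

## III. Hall Effect in an Array of Thin Vortices

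### A. The Aharonov-Bohm limit

We place two vortices in the cell, at inequivalent points $\mathbf r_1$ and $\mathbf r_2=-\mathbf r_1$:

$$B_\xi(\mathbf r)=\sum_{s=1,2}\ \sum_{\mathbf R\in\Lambda}\xi^{-2}\beta_s\!\left(\frac{\mathbf r-\mathbf r_s-\mathbf R}{\xi}\right),\qquad\int\beta_s\,d^2r=2\pi f_s .$$

Here $f_1+f_2=1$ and $0<f_s<1$. The profiles obey $0\le\beta_s\le C(1+r)^{-3}$ and are positive on some open set. No symmetry is assumed. An Abrikosov lattice has $f_1=f_2=\frac12$.

As a tool we add a weak homogeneous background,

$$B_{\xi,t}=(1-t)B_\xi+tb ,$$

with $|t|$ so small that $0<(1-t)f_s<1$.

#### 1. The Hamiltonian at zero radius

At $\xi=0$ we use Eq. (1) with point fluxes. The Hamiltonian is defined by the form $\|\boldsymbol\Pi u\|^2$, on the space $\mathcal D$ of square integrable functions that are locally $H^1$ away from the vortices and have finite energy.

A point flux $f$ gives an angular kinetic energy of at least $\min(f,1-f)^2/r^2$ on a circle of radius $r$. This is the Hardy inequality of Ref. [12]. It shows that $\mathcal D$ consists of the $H^1$ functions with $u/|\mathbf r-\mathbf r_s|$ square integrable.

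In particular $\mathcal D$ does not depend on $\mathbf k$ or $t$. The form is a polynomial in these parameters, so analytic perturbation theory applies [13]. The spectrum is discrete. It is also strictly positive, since $\boldsymbol\Pi u=0$ would make $|u|$ constant, which is impossible for $u\neq0$ in $\mathcal D$.

Cutting off at a small radius shows that smooth functions vanishing near the vortices are dense in $\mathcal D$. We may therefore integrate by parts, and obtain

$$\|\boldsymbol\Pi u\|^2=\|au\|^2+tb\|u\|^2=\|a^\dagger u\|^2-tb\|u\|^2,\qquad u\in\mathcal D.\tag{7}$$

#### 2. Passage to the limit

For a single vortex the thin limit was studied by Tamura [14]. For the array a compactness argument suffices.

Let $(\xi_i,t_i,\mathbf k_i)\to(0,t,\mathbf k)$. Away from the centres $B_\xi=O(\xi)$, and by the Biot-Savart formula the vector potentials converge uniformly there. Let $v_i\to v$ weakly in $L^2$, and put $u_i=(H_i+1)^{-1}v_i$.

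The norms $\|u_i\|$ and $\|\boldsymbol\Pi_iu_i\|$ are bounded. By the diamagnetic inequality $|\nabla|u||\le|\boldsymbol\Pi u|$, the moduli $|u_i|$ are bounded in $H^1$, hence in $L^4$. No weight can therefore accumulate at the centres. Elsewhere $u_i$ itself is bounded in $H^1$. Every subsequence thus has a further subsequence converging in $L^2$ to some $u\in\mathcal D$. Testing against functions that vanish near the centres gives $u=(H+1)^{-1}v$. Since this resolvent is compact, the resolvents converge in norm.

All their $\mathbf k$ derivatives are uniformly bounded, because $\nabla_kH=2\boldsymbol\Pi$ and $\|\boldsymbol\Pi(H+1)^{-1/2}\|\le1$. The derivatives therefore converge too.

Consequently $E_n$ is continuous in $(\xi,t,\mathbf k)$ down to $\xi=0$, and so are $P_n$ and $F_n$ wherever $E_n<E_{n+1}$. Result 1 now gives

$$E_{n+1}-E_n\ge2tb,\qquad\int F_n\,d^2k=2\pi n\qquad(\xi=0,\ t>0).\tag{8}$$

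#### 3. An antiunitary symmetry

Take $\xi=t=0$. The vector field $\mathbf A(\mathbf r)-\mathbf A(-\mathbf r)$ is curl free, with circulation $2\pi(f_1+f_2)=2\pi$ around each vortex. It is therefore the gradient of a phase $\chi$ with $e^{i\chi}$ single valued.

Since $\nabla\chi$ is odd, $e^{i\chi}$ is even. Equation (1) gives

$$e^{i\chi(\mathbf r+\mathbf R)}=e^{ib\,\mathbf R\times\mathbf r}e^{i\chi(\mathbf r)},$$

where the constant of integration is fixed by putting $\mathbf r=-\mathbf R/2$. The operator

$$(\Theta u)(\mathbf r)=e^{i\chi(\mathbf r)}\,\overline{u(-\mathbf r)}$$

thus preserves Eq. (2), and $\Theta^2=1$. Direct substitution shows that it commutes with $\boldsymbol\Pi$ at every $\mathbf k$.

Wherever $E_n<E_{n+1}$, the lowest $n$ states can locally be chosen real with respect to $\Theta$. Hence $F_n=0$ there, and their Berry phase around a closed loop is $0$ or $\pi$.

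### B. Energy band touching

Let $E$ be an eigenvalue of multiplicity $m\ge2$ at $\mathbf k_0$, with $\xi=t=0$. Let $\mathcal E$ be its eigenspace, and let $n_0$ levels lie below it.

#### 1. The degenerate states form a ladder

Let $u_i$ be the orthonormal eigenfunctions at $\mathbf k_0$. By Eq. (7), $a^\dagger$ has closed range on $\mathcal D$, with orthonormal basis $e_i=E_i^{-1/2}a^\dagger u_i$.

A function $v$ orthogonal to this range solves $av=0$ away from the vortices. As $e^\varphi$ is bounded, $e^\varphi v$ is square integrable, and it is annihilated there by $a_b$. Isolated singularities of square integrable holomorphic functions are removable, so $e^\varphi v$ is a multiple of the lowest Landau state. The range therefore has codimension at most one.

Let $W$ consist of those combinations of $u_1,\dots,u_{n_0+m}$ that lie in the range and are orthogonal to $e_1,\dots,e_{n_0}$. Then $\dim W\ge m-1$, and for $u\in W$

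$$\|u\|^2=\sum_{i>n_0}\frac{|\langle u_i,au\rangle|^2}{E_i}\le\frac{\|au\|^2}{E}\le\|u\|^2 .$$

Equality holds throughout, so both $u$ and $au$ belong to $\mathcal E$.

Put $W_0=\mathcal E$ and $W_{i+1}=\{u\in W:au\in W_i\}$. The dimension drops by at most one in each step, so $W_{m-1}$ contains some $\psi_0\ne0$. We define

$$\psi_i=(a/\sqrt E)^i\psi_0,\qquad i=0,\dots,m .$$

The first $m$ of these lie in $\mathcal E$.

All $m+1$ are linearly independent. Otherwise $a$ would leave a nonzero subspace of $\mathcal E$ invariant, and would have an eigenvector $au=\kappa u$ in $\mathcal D$. But $a-\kappa$ is the operator $a$ at another real $\mathbf k$. By Eq. (7), $u$ would have zero energy there, which is impossible.

Equation (7) also gives $\langle\psi_{i+1},\psi_{l+1}\rangle=\langle\psi_i,\psi_l\rangle$ for $i,l<m$. The overlaps form a positive definite Toeplitz matrix, and such a matrix is the moment matrix of a positive measure $\mu$ on the unit circle.

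We may therefore represent $\psi_i$ by $z^i$ in $L^2(\mu)$. Then $\mathcal E$ is the space of polynomials of degree less than $m$, and $a$ acts as multiplication by $\sqrt E\,z$. No nonzero polynomial of degree at most $m$ has zero norm.

#### 2. Every touching is conical

Write $\mathbf k-\mathbf k_0$ as a complex number $q$. To first order in $q$ and $t$, the level is split by the Hermitian form on $\mathcal E$

$$h[u]=2\sqrt E\int{\rm Re}(\bar qz)\,|u|^2\,d\mu+t\,M[u],\qquad M[u]=\partial_t\|\boldsymbol\Pi u\|^2\big|_{t=0} .\tag{9}$$

We need one property of $M$. Let $\deg u\le m-2$ and $v=zu$. Then $au=\sqrt E\,v$, and Eq. (7) gives $a^\dagger v=\sqrt E\,u$. The derivative $\alpha=\partial_ta$ is multiplication by a function of order $|\mathbf r-\mathbf r_s|^{-1}$, so it maps $\mathcal D$ into $L^2$. Differentiating the two expressions in Eq. (7) gives

$$M[u]=2\sqrt E\,{\rm Re}\langle v,\alpha u\rangle+b\|u\|^2,\qquad M[v]=2\sqrt E\,{\rm Re}\langle u,\bar\alpha v\rangle-b\|v\|^2 .$$

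The first terms are equal, and therefore

$$M[zu]=M[u]-2b\|u\|^2 .\tag{10}$$

We now show that $h$ has distinct eigenvalues whenever $t\ge0$ and $(q,t)\neq(0,0)$. Suppose that eigenvalues number $j$ and $j+1$ both equal $\eta$. In the span of the lowest $j+1$ eigenvectors choose a normalized $u$ with $\deg u\le m-2$ and with $zu$ orthogonal to the lowest $j-1$ eigenvectors. This is possible because there are only $j$ conditions. Since $|zu|=|u|$ on the circle,

$$\eta\le h[zu]=h[u]-2tb\le\eta-2tb .$$

For $t>0$ this is a contradiction.

For $t=0$ it makes both $u$ and $zu$ eigenvectors with eigenvalue $\eta$. The function $[2\sqrt E\,{\rm Re}(\bar qz)-\eta]u$ is then orthogonal to $z^{-1},1,\dots,z^{m-1}$. It also lies in their span, so it has zero norm. After multiplication by $z$ we obtain the polynomial identity

$$[\sqrt E(\bar qz^2+q)-\eta z]\,u=0,$$

which forces $q=0$. This statement for $t=0$ is known for compressions of the shift operator [15].

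The $m$ bands thus separate linearly, with distinct slopes in every direction. Each touching is isolated, and two given bands touch at only finitely many points.

#### 3. The charge of a touching

Let $n=n_0+j$ with $1\le j<m$. Let $P_j^0$ project on the lowest $j$ eigenvectors of $h$, with curvature $F_j^0(q,t)$. This projection depends only on the direction of $(q,t)$, so

$$I_j=\int F_j^0(q,1)\,d^2q$$

is the Berry flux through the hemisphere $t\ge0$.

On the equator $t=0$, the antiunitary map $u\mapsto z^{m-1}\bar u$ preserves $h$. The Berry phase of the equator is therefore $0$ or $\pi$, and $I_j$ is a multiple of $\pi$.

Now deform $\mu$ linearly into the normalized uniform measure, and the form $M$ linearly into $-\sum_i i|c_i|^2$, where $u=\sum c_iz^i$. The proof of nondegeneracy used only the positivity of the Toeplitz matrix and the inequality $M[zu]<M[u]$. Both hold along the path. So $I_j$ is continuous and, being a multiple of $\pi$, constant.

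At the end of the path

$$h=\sqrt E\,(\bar qZ+qZ^\dagger)-tN ,$$

where $Nz^i=i\,z^i$ and $Z$ is the truncated shift $z^i\mapsto z^{i+1}$. Rotating $q$ by an angle $\theta$ transforms the eigenvectors by $e^{-i\theta N}$. Hence $|q|F_j^0=-\partial_{|q|}{\rm Tr}\,P_j^0N$.

At the pole the trace is $(m-1)+\dots+(m-j)$. On the equator it is $j(m-1)/2$, because the antiunitary map turns $N$ into $m-1-N$. Multiplying the difference by $2\pi$, we find

$$I_j=\pi j(m-j).\tag{11}$$

This is half the flux of the corresponding states of a spin $(m-1)/2$ in a magnetic field [16].

It remains to compare with the full Hamiltonian. Put $\rho^2=|q|^2+t^2$, and choose a smooth orthonormal basis in the span of the $m$ nearby levels. In this basis the Hamiltonian is $E+h+O(\rho^2)$, with a smooth remainder, and the gaps of $h$ exceed a constant times $\rho$. The exact projection thus differs from $P_j^0$ by $O(\rho)$. Its gradient differs by $O(1)$ from $\nabla P_j^0=O(1/\rho)$. The basis and the projection on the lower $n_0$ levels have bounded derivatives. Altogether,

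$$F_n=F_j^0+O(1/\rho).$$

Let $U$ be a small disc around $\mathbf k_0$ whose closure contains no other touching of bands $n$ and $n+1$. The error term contributes $O(\delta)$ from the region $|q|<\delta$. On the rest of $U$, $F_n\to0$ uniformly as $t\to0$, by Sec. III A. Letting first $t$ and then $\delta$ go to zero gives

$$\lim_{t\to0^+}\int_UF_n\,d^2k=\pi j(m-j)\qquad(\xi=0).\tag{12}$$

#### 4. Counting the touchings

Outside these discs $F_n$ tends to zero, while by Eq. (8) its total integral stays equal to $2\pi n$. We have proved:

**Result 2.** *In any periodic array with two Aharonov-Bohm fluxes $f$ and $1-f$ per cell, $0<f<1$, every band degeneracy is isolated and conical. For every $n$,*

$$\sum j(m-j)=2n .\tag{13}$$

*The sum runs over the points where $E_n=E_{n+1}$. Here $m$ is the multiplicity at the point, and $j$ is the number of the degenerate bands with index at most $n$.*

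If all touchings are twofold, there are exactly $2n$ Dirac cones between bands $n$ and $n+1$. In every case consecutive bands meet. The spectrum is therefore a half-line starting at a positive energy, with no gaps at all.

### C. Transverse conductivity

#### 1. How the Hall effect disappears

Consider $J(\xi,t)=\int_UF_n\,d^2k$ for small $\xi,t\ge0$. By Result 1 and Eq. (8), it is continuous on this quadrant except at the corner. By Stokes' theorem it equals, modulo $2\pi$, the Berry phase of the boundary of $U$. That phase is continuous also at the corner, where it is $0$ or $\pi$.

The punctured quadrant is connected, so $J$ tends to a single multiple of $\pi$ however the corner is approached. Equation (12) identifies the limit, and we obtain for the physical field

$$\lim_{\xi\to0}\int_UF_n\,d^2k=\pi j(m-j)\qquad(t=0).\tag{14}$$

Away from the touchings $F_n\to0$ uniformly. Band $n$ thus ends up with the charge $+n$ at the points where it meets band $n+1$, and $-(n-1)$ at the points where it meets band $n-1$. This is the polarization proposed in Ref. [3], with its exact size.

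The touching energies form a discrete set, since $E_n\to\infty$ uniformly in $\mathbf k$. Suppose that the Fermi energy is not one of them. Then, for small $\xi$, sufficiently small discs $U$ lie outside the domains of integration in Eq. (3). Only finitely many terms contribute, and each tends to zero.

#### 2. The shape of the spikes

Near a twofold touching, project a fixed basis of $\mathcal E$ on the span of the two levels and orthonormalize it. The Hamiltonian becomes $d_0+\mathbf d\cdot\boldsymbol\tau$, where $\boldsymbol\tau$ are the Pauli matrices. By Sec. III A 2, the functions $d_0$ and $\mathbf d$ converge with all their $\mathbf k$ derivatives as $\xi\to0$.

In the limit $\mathbf d(\mathbf k_0)=0$, and by Result 2 the derivative $L$ of $\mathbf d$ has rank two. The tilt of the cone is

$$w=\max_{\mathbf q\neq0}\frac{|\nabla d_0\cdot\mathbf q|}{|L\mathbf q|}.$$

For $\xi>0$ let $\mathbf k_\xi$ minimize $|\mathbf d|$ on $U$, and put $\Delta_\xi=|\mathbf d(\mathbf k_\xi)|$ and $\varepsilon_\xi=d_0(\mathbf k_\xi)$. Then $\mathbf k_\xi\to\mathbf k_0$ and $\Delta_\xi\to0$, while $\Delta_\xi>0$ by Result 1.

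At the minimum, the range of the derivative $L_\xi$ is perpendicular to $\mathbf d$. We use $\mathbf y=L_\xi(\mathbf k-\mathbf k_\xi)/\Delta_\xi$ as a coordinate in this plane. Inserting the Taylor expansion of $\mathbf d$ in the two-level curvature $\pm\,\mathbf d\cdot(\partial_{k_x}\mathbf d\times\partial_{k_y}\mathbf d)/2|\mathbf d|^3$ gives

$$F_n\,d^2k=\pm\frac{d^2y}{2(1+y^2)^{3/2}}+O\!\left(\frac1{|\mathbf k-\mathbf k_\xi|}\right)d^2k ,\tag{15}$$

uniformly in $\xi$. The error term includes the derivatives of the basis, and drops out as it did in Eq. (12). The first term integrates to $\pm\pi$, so Eq. (14) selects the plus sign.

Put $x=(E-\varepsilon_\xi)/\Delta_\xi$. In the limit, the condition $E_n<E\le E_{n+1}$ becomes, up to a set of measure zero,

$$|x-\mathbf w\cdot\mathbf y|<\sqrt{1+y^2},\qquad|\mathbf w|=w .$$

Introduce the unit vector $\hat{\mathbf n}=(\mathbf y,1)/\sqrt{1+y^2}$. The first term of Eq. (15) is half its element of solid angle, and the condition reads $|(-\mathbf w,x)\cdot\hat{\mathbf n}|<1$. This belt is symmetric under $\hat{\mathbf n}\to-\hat{\mathbf n}$, and covers the fraction $\min[1,(x^2+w^2)^{-1/2}]$ of the hemisphere.

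Dominated convergence applies along every sequence on which $x$ has a finite or infinite limit, so the convergence is uniform in $E$. We have proved:

**Result 3.** *As $\xi\to0$, $\sigma(E)$ tends to zero, uniformly on compact intervals containing no touching energy. The neighbourhood of each twofold touching contributes to $\sigma(E)$, uniformly in $E$,*

$$\frac12\min\left\{1,\ \left[\Big(\frac{E-\varepsilon_\xi}{\Delta_\xi}\Big)^2+w^2\right]^{-1/2}\right\}+o(1).\tag{16}$$

*The vortex profile enters only through the position $\varepsilon_\xi$ and the local gap $2\Delta_\xi$.*

The Hall response of a single massive Dirac cone is well known, also with tilt [17]. What is new here is that such cones must occur, that Eq. (13) counts them, and that they all contribute with the same sign.

As an example, take any Bravais lattice of identical half-quantum vortices. The magnetic translation exchanging the two vortices shifts $\mathbf k$ by half a reciprocal lattice vector, so the touchings come in pairs. For $n=1$, Eq. (13) then requires exactly two twofold points. Inversion, combined if necessary with this translation, maps $\mathbf q$ to $-\mathbf q$ about each of them, so $w=0$. The pair gives the spike

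$$\min\left(1,\ \frac{\Delta_\xi}{|E-\varepsilon_\xi|}\right).$$

Its height tends to a full $e^2/h$ while its width tends to zero.

#### 3. A reversed background field

Finally we show that the condition $B\ge0$ in Result 1 is essential. For $f_1=f_2=\frac12$ and $\xi=0$, the vector potential $\mathbf A_t$ is odd in $\mathbf r$ and affine in $t$, and $\nabla\chi=2\mathbf A_0$. Conjugation with $\Theta$ replaces $\mathbf A_t$ by

$$2\mathbf A_0-\mathbf A_t=\mathbf A_{-t},$$

and reverses the curvature. By Eq. (8), the bands for $t<0$ are nondegenerate and all have Chern number $-1$.

By Sec. III A 2, any given finite number of these bands keep their Chern numbers for sufficiently small $\xi>0$. The total flux is still one quantum per cell, and the reversed flux is at most $|t|$ quanta, which may be as small as we please.

## IV. Conclusion

In Sec. II we showed that a non-negative periodic field with one flux quantum per cell permits no band crossings. The Hall quantum numbers of an Abrikosov lattice are therefore those of the homogeneous field at every vortex radius.

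In Sec. III we showed how the Hall effect nevertheless disappears. At zero radius the $n$th gap closes at conical points of total weight $2n$. Each unit of weight collects half a Hall quantum, and the conductivity survives only in shrinking windows around the touching energies.

These results concern clean, non-interacting electrons, with the thin limit taken at fixed Fermi energy. We have not determined the rate at which $\Delta_\xi$ vanishes, or the shape of the spikes where three or more bands meet.

## References

[1] A. K. Geim, S. J. Bending and I. V. Grigorieva, Phys. Rev. Lett. **69**, 2252 (1992).

[2] J. Schirmer et al., *Hall effect for Dirac electrons in graphene exposed to an Abrikosov flux lattice*, arXiv:2010.14400.

[3] M. Nielsen and P. Hedegård, arXiv:cond-mat/9404053; Phys. Rev. B **51**, 7679 (1995).

[4] D. J. Thouless, M. Kohmoto, M. P. Nightingale and M. den Nijs, Phys. Rev. Lett. **49**, 405 (1982).

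[5] X. Chen and V. I. Fal'ko, arXiv:1507.03115.

[6] T. G. Rappoport, M. Berciu and B. Jankó, arXiv:cond-mat/0605469.

[7] F. Franchini and A. S. Goldhaber, arXiv:0805.1910.

[8] B. A. Dubrovin and S. P. Novikov, Zh. Eksp. Teor. Fiz. **79**, 1006 (1980).

[9] A. S. Lyskova, Teor. Mat. Fiz. **65**, 368 (1985).

[10] Y. Aharonov and A. Casher, Phys. Rev. A **19**, 2461 (1979).

[11] N. Aronszajn, J. Math. Pures Appl. **36**, 235 (1957).

[12] A. Laptev and T. Weidl, Oper. Theory Adv. Appl. **108**, 299 (1999).

[13] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. VII.

[14] H. Tamura, Rev. Math. Phys. **13**, 465 (2001).

[15] H.-L. Gau and P. Y. Wu, Linear Multilinear Algebra **45**, 49 (1998).

[16] M. V. Berry, Proc. R. Soc. Lond. A **392**, 45 (1984).

[17] N. A. Sinitsyn et al., Phys. Rev. B **75**, 045315 (2007); *Optical properties of massive anisotropic tilted Dirac systems*, arXiv:2012.14508.
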